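# Regularity and a sharp uniqueness criterion for weak solutions of a multi-species Cahn–Hilliard–Keller–Segel tumor growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agosti and Signori proved the existence of weak solutions to a tumor growth model with chemotaxis and angiogenesis, for a chemotactic sensitivity below one and initial data of finite entropy. We turn this into a theorem of existence, regularity and uniqueness. Weak solutions exist for all sensitivities and all integrable initial densities. For every weak solution, in two and three dimensions and with variable mobilities, the endothelial density is bounded by $C/t$. For a constant tumor mobility and a class of variable endothelial mobilities, the weak solution is unique whenever the initial mass in balls of radius $r$ is $o(r^{d-2})$. This holds for all data if $d=2$, and for data in $L^{3/2}$ if $d=3$. The criterion is sharp: for every small $\varepsilon$ we construct a smooth nondegenerate mobility for which the three-dimensional datum $\varepsilon|x|^{-2}$ generates two weak solutions.

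## 1 Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain, let $T>0$, and put $Q:=\Omega\times(0,T)$. We study in $Q$ the system introduced in [1]:

$$\partial_t\varphi-\operatorname{div}\big(\mathfrak m(\varphi,\varphi_a,n)\nabla(\mu-\chi_\varphi n)\big)=(q(n)-\delta_n)_+h(\varphi)-m\varphi,\tag{1.1}$$

$$\mu=-\Delta\varphi+F'(\varphi),\tag{1.2}$$

$$\partial_t\varphi_a-\operatorname{div}\big(\mathfrak n(\varphi_a,c)(\nabla\varphi_a-\chi_a\varphi_a\nabla c)\big)=\vartheta(\varphi,c)(\kappa_0\varphi_a-\kappa_\infty\varphi_a^2),\tag{1.3}$$

$$\partial_tn-\Delta n=\varphi(\chi_\varphi-q(n))+(1-q(n))(1-h(\varphi)+\varphi_a),\tag{1.4}$$

$$\partial_tc-\Delta c=\varphi_a(\chi_a-c)+h(\varphi)(\delta_n-n)_+(1-c).\tag{1.5}$$

Here $\varphi$ is the tumor fraction, $\mu$ its chemical potential, $\varphi_a$ the density of endothelial cells, $n$ a nutrient and $c$ an angiogenetic factor. We impose no-flux boundary conditions on all variables, together with

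$$(\varphi,\varphi_a,n,c)(0)=(\varphi^0,\varphi_a^0,n^0,c^0).\tag{1.6}$$

The results are stated in Section 2. Sections 3–6 treat existence, regularity, uniqueness and non-uniqueness, in this order.

### 1.1 Earlier Results and Methods

The main theorem of [1] (Theorem 2.4 there) gives a weak solution when $\chi_a<1$, $0\le c^0\le1$ and $\varphi_a^0\log\varphi_a^0\in L^1(\Omega)$. Further regularity of $\varphi_a$ is obtained for $d=2$, with $\chi_a$ small in terms of the data, and the case $d=3$ is left open in [1, Remark 4.1]. The uniqueness theorem of [1] requires in addition constant mobilities, a constant $\vartheta$ and smooth data. Colli, Gilardi, Signori and Sprekels [3] prove strong well-posedness for a two-dimensional variant with constant mobilities and sensitivities in $(0,1)$. For a related model, uniqueness of regular solutions is shown in [18], and weak-strong uniqueness in [12].

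In terms of $c-\chi_a$, equations (1.3) and (1.5) form a chemotaxis-consumption system whose signal may change sign. With constant mobility and a nonnegative signal, global classical solutions are known for small signals [21] and for strong logistic damping [11]. Recently Shi, Wang and Yang [19] obtained them for all smooth data, without damping. Smoothing of rough data is studied in [6] for small signals, and in [10] for the planar logistic Keller–Segel system.

Our regularity proof shares its outline with [19]: at some scale either the density or the signal is small, and an $\varepsilon$-regularity lemma applies. The entropy cancellation used in [19] is not available here, and we use the logistic term instead.

The uniqueness proof is a contraction in scale-invariant local norms, in the spirit of [8]. It combines the duality method of [17] with the proof of Harris' theorem in [5], which lets us handle a drift of size $K/\sqrt t$ with $K$ large. Non-uniqueness for Keller–Segel systems with signal production appears in [2, 14]. Our example has a different cause, namely a feedback between signal and mobility, and it is analyzed through the radial mass function of [7].

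## 2 Notation, Assumptions and Main Results

We set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $W:=\{v\in H^2(\Omega):\partial_{\boldsymbol n}v=0\}$. The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$, the mean value of $v$ is $v_\Omega$, and $e^{t\Delta}$ is the Neumann heat semigroup. For $x\in\overline\Omega$ we put $Q_r(x,t):=(B_r(x)\cap\Omega)\times(t-r^2,t)$ and

$$\omega_{x,t}(x'):=\Big(1+\frac{|x'-x|}{\sqrt t}\Big)^{-4},\qquad \mathcal M_tf(x):=t^{-d/2}\int_\Omega f\,\omega_{x,t}.$$

The operators $\mathcal M_t$ are symmetric and uniformly bounded on every $L^p(\Omega)$. For $f\ge0$ and $s\le t$ one has $\mathcal M_t\mathcal M_sf\le C\mathcal M_tf$.

We use the Gagliardo–Nirenberg inequality

$$\|\nabla v\|_4^2\le C\|v\|_\infty\|v\|_{H^2(\Omega)}\tag{2.1}$$

and the following linear theory. The local statements hold up to $\partial\Omega$ under the no-flux condition.

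**(L1)** For $t\le T$, the kernel $G_t$ of $e^{t\Delta}$ satisfies two-sided Gaussian bounds. Moreover, $\sqrt t|\nabla_xG_t|$ and $t|\Delta_xG_t|$ satisfy the upper bound (see [16] and [19, Lemma 2.2]).

**(L2)** If $\partial_tv-\Delta v=f$ in $Q_r$, then $|\nabla v|\le C(r^{-1}\sup_{Q_r}|v|+r\sup_{Q_r}|f|)$ in $Q_{r/2}$ (see [9, Ch. IV]).

**(L3)** Let $0<m_0\le a\le M$ and $r|b|+r^2|p|\le K$. If $u\ge0$ is an energy solution of $\partial_tu=\operatorname{div}J+pu$ in $Q_r$, with $J=a\nabla u-bu$, then for some $\alpha\in(0,1)$

$$\sup_{Q_{r/2}}u+r^{2\alpha}[u]_{C^{2\alpha,\alpha}(Q_{r/2})}+r^{-d-1}\int_{Q_{r/2}}|J|\le Cr^{-d-2}\int_{Q_r}u$$

(De Giorgi–Nash–Moser, see [13, Ch. VI]).

**(L4)** Under the same bounds, solutions of $\partial_t\psi=a\Delta\psi+b\cdot\nabla\psi+p\psi$ satisfy $\sup_{Q_{r/2}}\psi^2\le Cr^{-d-2}\int_{Q_r}\psi^2$. Nonnegative solutions satisfy the parabolic Harnack inequality. The constants do not depend on the smoothness of the coefficients (Krylov–Safonov, see [13, Ch. VII]; at the boundary, reflect in normal coordinates).

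Our assumptions are the following.

**A1.** $F=\widehat\beta+\widehat\pi$, where $\widehat\beta$ is proper, convex and lower semicontinuous. The graph $\beta:=\partial\widehat\beta$ is locally Lipschitz in the interior of its domain. The function $\pi:=\widehat\pi'$ is locally Lipschitz, with $|\pi'(r)|\le C(1+|r|^{p_0})$ for some $p_0\in[0,4)$. The potential is of one of two types:

- *smooth*: $F\in C^2(\mathbb R)$, $F\ge0$ and $|F'|\le C(1+F)$;
- *singular*: $\widehat\beta\ge0$ and $\overline{D(\beta)}=[0,1]$. We may then take $\widehat\pi$ compactly supported.

**A2.** $\chi_\varphi\ge0$; $\chi_a,m,\zeta,\kappa_0,\kappa_\infty>0$; and $\delta_n,\delta_a\in[0,1]$. Moreover,

$$h(r)=\min\{r_+,1\},\quad q(r)=\min\{r_+,\bar n\},\quad \vartheta(\varphi,c)=(c-\delta_a)_+(1-h(\varphi))+\zeta .$$

Here $\bar n=1$ in the smooth case, and $\bar n\ge\max\{1,\chi_\varphi\}$ in the singular case.

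**A3.** $\mathfrak m$ and $\mathfrak n$ are continuous, with values in $[m_0,M]\subset(0,\infty)$.

**A4.** $\varphi^0,n^0,c^0\in V$, $F(\varphi^0)\in L^1(\Omega)$, $0\le\varphi_a^0\in L^1(\Omega)$, and $0\le c^0\le\bar c$ for some $\bar c\ge\max\{1,\chi_a\}$. In the singular case we also require

$$0\le n^0\le\bar n,\qquad 0<\varphi^0_\Omega<1,\qquad \varphi^0_\Omega\, e^{(\bar n-\delta_n-m)T}<1.\tag{2.2}$$

All the potentials given as examples in [1] satisfy A1. In the singular case we shall have $q(n)=n$, as in [1], and (2.2) replaces the compatibility condition used there. For $\bar n=1$, the last inequality in (2.2) follows from the upper bound $(1-\delta_n)/m+\varphi^0_\Omega<1$ in that condition.

**Definition 2.1.** A *weak solution* of (1.1)–(1.6) is a quintuple such that

$$\varphi\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^4(0,T;W),\qquad \mu\in L^2(0,T;V),$$

$$n,c\in H^1(0,T;H)\cap L^2(0,T;W),\qquad 0\le c\le\bar c,$$

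$$0\le\varphi_a\in L^2(Q)\cap L^1(0,T;W^{1,1}(\Omega)),\qquad \sqrt{1+\varphi_a}\in L^2(s,T;V)\ \text{ for all }s>0,$$

with $0\le n\le\bar n$ in the singular case. Equation (1.1) holds in $V^*$. Equations (1.2), (1.4) and (1.5) hold a.e., where $F'(\varphi)=\xi+\pi(\varphi)$ with $\xi\in\beta(\varphi)$. The functions $\varphi,n,c$ attain their initial values. Finally, for a.e. $t$ and all Lipschitz $w$,

$$\int_\Omega(\varphi_a(t)-\varphi_a^0)w+\int_0^t\!\!\int_\Omega\mathfrak n\,(\nabla\varphi_a-\chi_a\varphi_a\nabla c)\cdot\nabla w=\int_0^t\!\!\int_\Omega\vartheta\,(\kappa_0\varphi_a-\kappa_\infty\varphi_a^2)w.\tag{2.3}$$

The solutions constructed in [1] belong to this class. The condition on $\sqrt{1+\varphi_a}$ comes from the fifth estimate in [1, Section 3].

**Theorem 2.2 (Existence, $d\in\{2,3\}$).** *Under A1–A4, problem (1.1)–(1.6) has a weak solution.*

**Theorem 2.3 (Regularity, $d\in\{2,3\}$).** *Under A1–A4, the component $\varphi_a$ of every weak solution is locally Hölder continuous in $\overline\Omega\times(0,T]$, and*

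$$\|\varphi_a(t)\|_\infty+\|\nabla c(t)\|_\infty^2\le \frac Ct,\qquad \varphi_a(t)\le C\mathcal M_t\varphi_a^0\qquad(0<t\le T).\tag{2.4}$$

*The constant depends only on $\Omega$, $T$, $\bar c$, $m_0$, $M$, the parameters in A2 and, for smooth potentials, $\|n^0\|_V+\|\varphi\|_{L^\infty(0,T;V)}$. In particular, $\varphi_a\in L^\infty(Q)$ if $\varphi_a^0\in L^\infty(\Omega)$.*

In these two theorems $\mathfrak n$ may also depend measurably on $(x,t)$. For uniqueness we add the following assumption.

**A5.** $\mathfrak m$ is constant, $\mathfrak n=\mathfrak n(u,c)$ is of class $C^2$, and $u\,\partial_u\mathfrak n$, $\partial_c\mathfrak n$, $\partial_c^2\mathfrak n$ are bounded on $[0,\infty)\times[0,\bar c]$.

**Theorem 2.4 (Uniqueness, $d\in\{2,3\}$).** *Assume A1–A5 and*

$$\lim_{r\to0}\ \sup_{x\in\Omega}\ r^{2-d}\int_{B_r(x)\cap\Omega}\varphi_a^0=0.\tag{2.5}$$

*Then the weak solution is unique. Condition (2.5) always holds if $d=2$. If $d=3$, it holds for every $\varphi_a^0\in L^{3/2}(\Omega)$.*

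**Theorem 2.5 (Sharpness, $d=3$).** *Let $\Omega=B_1(0)\subset\mathbb R^3$, let $\mathfrak m$ be constant, and assume A1 and A2. Let $\varphi^0,n^0$ be radial and as in A4, and let $c^0=0$. For every sufficiently small $\varepsilon>0$ there is a smooth nonincreasing mobility $\mathfrak n=\mathfrak n(c)$, satisfying A3 and A5, such that the datum*

$$\varphi_a^0(x)=\varepsilon|x|^{-2}$$

*generates two different weak solutions. One of them satisfies $\liminf_{t\to0}t\|\varphi_a(t)\|_\infty>0$.*

**Remark 2.6.** This datum lies in $L^p(\Omega)$ for all $p<3/2$, and the supremum in (2.5) equals $4\pi\varepsilon$ for $r\le 1$. Hence the exponent $3/2$ and the rate $1/t$ are optimal, and (2.5) cannot be replaced by a smallness condition independent of the mobility. In particular, the solutions of [1, Theorem 2.4] need not be unique for $d=3$, however small $\chi_a$ is.

**Remark 2.7.** The proofs use $\zeta\kappa_\infty>0$. We make no claim about uniqueness for variable $\mathfrak m$, nor about non-uniqueness for constant $\mathfrak n$.

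From now on we write $u:=\varphi_a$, $u^0:=\varphi_a^0$ and $\kappa:=\zeta\kappa_\infty$.

## 3 Existence of Weak Solutions

We prove Theorem 2.2. The Cahn–Hilliard and Keller–Segel parts are estimated separately, so the total free energy need not be coercive.

### 3.1 Approximation

For $k\in\mathbb N$ let $T_k(r):=\min\{r_+,k\}$. We modify the system as follows.

- We replace $u$ by $T_k(u)$ in the chemotactic flux of (1.3) and in (1.4)–(1.5), and by $u_+$ in the mobilities. We replace $u^2$ by $|u|u$.
- On the right-hand sides, $c$ is replaced by its projection onto $[0,\bar c]$.
- The initial values of $\varphi$ and $u$ are $e^{\Delta/k}\varphi^0$ and $T_k(u^0)$. By Jensen's inequality for $\widehat\beta$, the initial energies stay bounded.

In the singular case we also replace $\beta$ by its Yosida approximation of index $1/k$, and the first factor $\varphi$ in (1.4) by $h(\varphi)$. Furthermore, we multiply the proliferation term in (1.1) by $\varrho(\varphi_\Omega)$. Here $\varrho:\mathbb R\to[0,1]$ is continuous, equals one up to $y_1:=\varphi^0_\Omega\max\{1,e^{(\bar n-\delta_n-m)T}\}$, and vanishes beyond some $y_2\in(y_1,1)$.

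We discretize by the Faedo–Galerkin method with Neumann eigenfunctions. Let $\mathcal S$ denote the right-hand side of the modified equation (1.1).

**First estimate.** Testing (1.1) by $1$ bounds $\varphi_\Omega$ and $\mathcal S_\Omega$. In the singular case it gives $\varphi^0_\Omega e^{-mT}\le\varphi_\Omega\le y_2$.

In the smooth case, A1 yields $|\mu_\Omega|\le C(1+\int_\Omega F(\varphi))$. In the singular case we test (1.2) by $\varphi-\varphi_\Omega$ and use the inequality $\beta(r)(r-y)\ge C^{-1}|\beta(r)|-C$ of [15]. It holds uniformly for the Yosida approximations and for $y$ in a compact subset of $(0,1)$. This gives $|\mu_\Omega|\le C(1+\|\varphi\|+\|\nabla\mu\|\|\nabla\varphi\|)$.

Now test (1.1) by $\mu+\varphi$, (1.2) by $\partial_t\varphi$, and (1.4) by $n-1$. Since $(1-q(n))(n-1)\le0$, the energy $E:=\frac12\|\varphi\|_V^2+\int_\Omega F(\varphi)+C\ge1$ satisfies

$$E'+\tfrac{m_0}2\|\nabla\mu\|^2\le C(E+\|\nabla n\|^2),\qquad \tfrac12\tfrac d{dt}\|n-1\|^2+\|\nabla n\|^2\le C\|\varphi\|\|n-1\|.$$

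Testing (1.2) by $-\Delta\varphi$ and using Agmon's inequality, we also get $\|\Delta\varphi\|^2\le C(1+\|\nabla\mu\|+\|\varphi\|_W^{p_0/2})$ once $E$ is bounded. By Gronwall's lemma and comparison in (1.1),

$$\|\varphi\|_{H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^4(0,T;W)}+\|\mu\|_{L^2(0,T;V)}+\|n\|_{L^2(0,T;V)}\le C.\tag{3.1}$$

This constant is independent of $k$, $u^0$ and $\mathfrak n$.

For fixed $k$, testing (1.4) and (1.5) by $-\Delta n$ and $c-\Delta c$ bounds $n$ and $c$ in $H^1(0,T;H)\cap L^2(0,T;W)$. Testing (1.3) by $u$ then bounds $u$ in $L^\infty(0,T;H)\cap L^2(0,T;V)\cap L^3(Q)$, and hence $\partial_tu$ in $L^{3/2}(0,T;V^*)$. Testing (1.2) by $\varphi$ bounds $\int_Q\beta(\varphi)\varphi$, so $\beta(\varphi)$ is equi-integrable.

The Galerkin solutions are therefore global, and by [20] a subsequence converges to a solution of the modified problem. Testing by the relevant positive and negative parts gives $u\ge0$, $0\le c\le\bar c$ and, in the singular case, $0\le n\le\bar n$. Here we use $\bar c\ge\max\{1,\chi_a\}$ and $\bar n\ge\max\{1,\chi_\varphi\}$.

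The remaining estimates are uniform in $k$.

**Second estimate.** Testing (1.3) by $1$ bounds $u$ in $L^\infty(0,T;L^1(\Omega))\cap L^2(Q)$. Hence $n$ and $c$ are bounded in $H^1(0,T;H)\cap L^2(0,T;W)$, and $\nabla c$ is bounded in $L^4(Q)$ by (2.1). Moreover, (3.1) bounds $\varphi$ in $L^{10}(Q)$, so (1.2) bounds $\beta(\varphi)$ in $L^2(Q)$.

**Third estimate.** Let $\Phi(0)=\Phi'(0)=0$ and $0\le\Phi''(s)\le(1+s)^{-1}$. Testing (1.3) by $\Phi'(u)$ gives

$$\frac d{dt}\int_\Omega\Phi(u)+\frac{m_0}2\int_\Omega\Phi''(u)|\nabla u|^2+\kappa\int_\Omega u^2\Phi'(u)\le C\int_\Omega(u|\nabla c|^2+u^2).$$

The right-hand side is bounded in $L^1(0,T)$. We make three choices of $\Phi$.

- By the de la Vallée Poussin criterion we can have $\Phi'(\infty)=\infty$ and $\Phi(u^0)\in L^1(\Omega)$. Thus $u^2$ is equi-integrable in $Q$.
- The choice $\Phi'(s)=s/(1+s)$ bounds $\nabla\log(1+u)$ in $L^2(Q)$.
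- The choice $\Phi'(s)=\log(1+s)$, with the weight $t$, bounds $\sqrt t\,\nabla\sqrt{1+u}$ in $L^2(Q)$.

### 3.2 Passing to the Limit

Since $\nabla u=(1+u)\nabla\log(1+u)$, the function $u$ is bounded in $L^1(0,T;W^{1,1}(\Omega))$, and $\partial_tu$ is bounded in $L^1(0,T;H^3(\Omega)^*)$. By [20] and Vitali's theorem, a subsequence of $(\varphi,u,n,c)$ converges a.e. and strongly in $L^2(Q)$ as $k\to\infty$.

The flux $\mathfrak n\nabla u$ is the product of $\mathfrak n\,(1+u)$, which converges strongly in $L^2(Q)$, and $\nabla\log(1+u)$, which converges weakly. The other fluxes are treated in the same way, and $\xi\in\beta(\varphi)$ by maximal monotonicity.

In the singular case the limit satisfies $0\le\varphi\le1$. Then $h(\varphi)=\varphi$ and $\varphi_\Omega'\le(\bar n-\delta_n-m)\varphi_\Omega$, so $\varphi_\Omega\le y_1$ and $\varrho(\varphi_\Omega)=1$. This proves Theorem 2.2. ∎

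**Remark 3.1.** If $\Omega$ is a ball and the data and coefficients are radial, using only radial eigenfunctions produces a radial solution.

## 4 Regularity Results

Fix any weak solution and put $v:=c-\chi_a$. Then $|v|\le\bar c$ and

$$\partial_tv-\Delta v+uv=g:=h(\varphi)(\delta_n-n)_+(1-c),\qquad |g|+(\delta_n-n)_+\le Ct^{-1/4}.\tag{4.1}$$

The last bound is clear in the singular case. In the smooth case it follows from $\partial_tn-\Delta n\ge-C|\varphi|$, (L1) and $V\subset L^6(\Omega)$. Kato's inequality gives $\partial_t|v|-\Delta|v|+u|v|\le|g|$, whence

$$\int_0^te^{(t-s)\Delta}(u|v|)(s)\,ds\le C.\tag{4.2}$$

We first justify nonlinear test functions. Write (1.3) as $\partial_tu=\operatorname{div}J+f$, where $f\le Cu-\kappa u^2$.

**Lemma 4.1.** *Let $\Phi\in C^2([0,\infty))$ have $\Phi'$ and $(1+s)\Phi''$ bounded. Then, for $t>0$,*

$$\partial_t\Phi(u)=\operatorname{div}(\Phi'(u)J)-\Phi''(u)J\cdot\nabla u+\Phi'(u)f$$

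*holds weakly, with the no-flux condition.*

*Proof.* Since $\nabla c\in L^4(Q)$, the function $I:=(|J|^2+|\nabla u|^2)/(1+u)$ is integrable away from $t=0$. The claim is local. Near $\partial\Omega$ we flatten the boundary by a volume-preserving map and reflect, which preserves the form of the equation.

Now mollify in space and time. The identity holds for $(u_\epsilon,J_\epsilon,f_\epsilon)$. By the Cauchy–Schwarz inequality, $(|J_\epsilon|^2+|\nabla u_\epsilon|^2)/(1+u_\epsilon)\le I_\epsilon$. Hence the quadratic term is equi-integrable, and we can let $\epsilon\to0$. ∎

Fix $(x_0,t_0)\in\overline\Omega\times(0,T]$ and write $Q_r:=Q_r(x_0,t_0)$. Let $r\le\sqrt{t_0}/2$ and $\Lambda\ge1$ satisfy

$$\Lambda\sup_{Q_r}|v|\le\bar c.\tag{4.3}$$

The value $\Lambda=1$ is always admissible. Put $w:=r^2u/\Lambda$ and $d\sigma:=r^{-d-2}dx\,dt$. For $k\in[1,2]$ and $\rho\in[\frac12,1]$, define

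$$E(k,\rho):=Q_{\rho r}\cap\{w>k\},\qquad A(k,\rho):=\int_{E(k,\rho)}w^2d\sigma,\qquad B(k,\rho):=\sigma(E(k,\rho)).$$

**Lemma 4.2.** *Let $1\le k<k'\le2$ and $\frac12\le\rho'<\rho\le1$, and set*

$$\Theta:=A(k,\rho)+(\rho-\rho')^{-2}A(k,\rho)^{3/4}B(k,\rho)^{1/4}.$$

*Then, with $C$ independent of $r$ and $\Lambda$,*

$$\int_{Q_{\rho'r}}w^2\log_+\frac wk\,d\sigma\le C\Theta,\qquad B(k',\rho')\le \frac{C\,\Theta^{1+2/d}}{(k'-k)^4}.\tag{4.4}$$

*Proof.* Put $E:=E(k,\rho)$ and $\delta:=\rho-\rho'$. Let $\eta$ be a standard cutoff between $Q_{\rho'r}$ and $Q_{(\rho+\rho')r/2}$.

Split $v=v_1+v_2$, where $v_2$ solves the Neumann heat equation with source $-uv1_E$ and zero initial value. By (4.2), both $v_1$ and $v_2$ are bounded. By (4.3), $u|v|\le\bar c\,w/r^2$ in $Q_r$. Hence (2.1) and maximal $L^2$-regularity give

$$\int_Q|r\nabla v_2|^4d\sigma\le CA(k,\rho).$$

In $Q_{\rho r}$ we have $|\partial_tv_1-\Delta v_1|\le Cr^{-2}$. So (L2) gives $|r\nabla v_1|\le C/\delta$ on the support of $\eta$.

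We test (1.3) by $\eta^2\log_+(w/k)$. This is allowed by Lemma 4.1, after truncating and smoothing the logarithm: $J\in L^{4/3}$ away from $t=0$, and the logistic term converges monotonically. The primitive of $\log_+(w/k)$ dominates $(\sqrt w-\sqrt k)_+^2$. For $Y:=\eta(\sqrt w-\sqrt k)_+$, Young's inequality therefore yields

$$\sup_tr^{-d}\|Y\|^2+\int\Big(|r\nabla Y|^2+\kappa\Lambda\eta^2w^2\log_+\frac wk\Big)d\sigma\le C\int_E\big(w|r\nabla v_2|^2+\delta^{-2}w(1+\log^2w)\big)d\sigma .$$

On $E$ we have $w(1+\log^2w)\le Cw^{3/2}$, so the right-hand side is at most $C\Theta$. This proves the first inequality. The parabolic Sobolev inequality gives $\int Y^{2+4/d}d\sigma\le C\Theta^{1+2/d}$, and the second inequality follows. ∎

**Lemma 4.3.** *There are $C_1,\varepsilon_0>0$ such that the following holds for $r\le\sqrt{t_0}/4$.*

*(i) $\int_{Q_r}(r^2u)^2\log(e+r^2u)\,d\sigma\le C_1$.*

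*(ii) If (4.3) holds and $\int_{Q_r}(r^2u)^2d\sigma\le\varepsilon_0\Lambda^2$, then $u\le2\Lambda r^{-2}$ in $Q_{r/2}$.*

*Proof.* Splitting at the level $w=2e^L$, we obtain from (4.4), for all $L\ge1$ and $k''\in[1,2]$,

$$A(k'',\rho')\le4e^{2L}B(k'',\rho')+C\Theta/L.\tag{4.5}$$

(i) Take $\Lambda=k=k''=1$ and $L$ large. Since $B\le C$, we get

$$A(1,\rho')\le\tfrac12A(1,\rho)+C(\rho-\rho')^{-8}.$$

The iteration lemma [4, Lemma 6.1] gives $A(1,\frac34)\le C$. By (4.4), the integral of $w^2\log(e+w)$ over $Q_{r/2}$ is then bounded. We apply this with $2r$ in place of $r$.

(ii) Let $A_j,B_j$ correspond to $k_j=2-2^{-j}$ and $\rho_j=\frac12+2^{-j-1}$. We may assume $A_0\le\varepsilon_0\le1$. Since $B_j\le A_j$, (4.4) gives $B_{j+1}\le C2^{8j}A_j^{5/3}$. Inserting this in (4.5) at the next step, we find

$$A_{j+2}\le\frac CLA_j+C_L2^{8j}A_j^{7/6}.$$

Let $\lambda:=2^{-96}$. Choose $L$ with $C/L\le\lambda/2$, and then $\varepsilon_0$ with $C_L\varepsilon_0^{1/6}\le\lambda/2$. By induction, $A_{2i}\le\lambda^i\varepsilon_0$. Hence $w\le2$ in $Q_{r/2}$. ∎

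The next lemma is linear. It is used again in Sections 5 and 6.

**Lemma 4.4.** *Let $T'\le T$, $m_0\le a\le M$, $|b|\le K/\sqrt t$ and $-K/t\le p\le K/T'$. Let $u\ge0$ solve $\partial_tu=\operatorname{div}J+pu$, $J=a\nabla u-bu$, on $(0,T')$ with datum $u^0$, in the sense of (2.3). Assume that $J$ and $pu$ are integrable and that $u$ is an energy solution for $t>0$. Then*

$$u(t)+\sup_{s\le t}\mathcal M_tu(s)+\int_0^t\mathcal M_t(|p|u)(s)\,ds\le C\mathcal M_tu^0.\tag{4.6}$$

*If moreover $p\ge-\epsilon/s$ for times $s\le t$, where $\epsilon\in[0,1]$, then*

$$\mathcal M_tu(s)\le C(t/s)^\epsilon\mathcal M_tu(t)\qquad(0<s\le t).\tag{4.7}$$

*Here $C$ depends only on $\Omega,T,K,m_0,M$.*

*Proof.* For $\gamma\in(0,1]$ let $\widetilde\omega:=(1+\gamma|\cdot-x|/\sqrt t)^{-4}$ and $I(s):=\int_\Omega u(s)\widetilde\omega$. The function $I$ is bounded, and $|\nabla\widetilde\omega|\le4\gamma\widetilde\omega/\sqrt t$. By (L3) and a covering argument,

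$$\int_{s/2}^s\int_\Omega|J||\nabla\widetilde\omega|\le C\gamma\sqrt{s/t}\,\sup_{[s/4,s]}I\qquad(s\le t).\tag{4.8}$$

We test the equation by $\widetilde\omega$ and sum (4.8) over dyadic times. This gives

$$I(s)+\int_0^s\!\!\int_\Omega p_-u\,\widetilde\omega\le I(0)+C\gamma\sup_{[0,t]}I+\frac K{T'}\int_0^sI .$$

For $\gamma$ small, Gronwall's lemma and absorption bound the last two terms on the left of (4.6). The first term is then bounded by (L3).

Under the additional assumption, we integrate $(s^\epsilon I)'\ge-s^\epsilon\int_\Omega|J||\nabla\widetilde\omega|$ and use (4.8) again:

$$s^\epsilon I(s)\le t^\epsilon I(t)+C\gamma\sup_{s'\le t}s'^\epsilon I(s').$$

For $\gamma$ small this proves (4.7). ∎

**Proof of Theorem 2.3.** Let $\Lambda_0:=\max\{1,(C_1/\varepsilon_0)^{1/2}\}$. Call a radius $r\le\sqrt{t_0}/4$ *good* if

$$\int_{Q_r}(r^2u)^2d\sigma\le\varepsilon_0\qquad\text{or}\qquad\sup_{Q_r}|v|\le\bar c/\Lambda_0 .$$

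For a good radius, Lemma 4.3 with $\Lambda=1$ or $\Lambda=\Lambda_0$ gives $u\le2\Lambda_0r^{-2}$ in $Q_{r/2}$.

Suppose that $r$ is not good. By the equi-integrability in Lemma 4.3(i), there is a constant $\gamma_0\in(0,\frac14)$ such that

$$E:=\{(x,t)\in Q_r:\ r^2u\ge\gamma_0,\ t\le t_0-2\gamma_0r^2\}\quad\text{satisfies}\quad\sigma(E)\ge\gamma_0 .$$

Put $p:=\gamma_0r^{-2}1_E\le u$. Let $\psi$ solve $\partial_t\psi-\Delta\psi+p\psi=0$ with the Neumann condition and $\psi(t_0-r^2)=1$. Then $\psi\ge e^{-1}$. Duhamel's formula and the lower bound in (L1) give $\psi\le1-2\gamma_1$ in $Q_{\sqrt{\gamma_0}r}$, for a constant $\gamma_1>0$.

Let $L\ge2$, assume $Lr\le\sqrt{t_0}$, and set $S:=\sup_{Q_{Lr}}|v|\ge\bar c/\Lambda_0$. Since $\partial_t|v|-\Delta|v|+p|v|\le|g|$, comparison yields

$$|v|\le S\psi+Ce^{-L^2/C}+Cr^{3/2}\qquad\text{in }Q_{\sqrt{\gamma_0}r}.$$

We fix $L$ large, and then $\gamma_2>0$ small. Every radius $r\le\gamma_2\sqrt{t_0}$ that is not good then satisfies

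$$\sup_{Q_{\sqrt{\gamma_0}r}}|v|\le(1-\gamma_1)\sup_{Q_{Lr}}|v|.$$

Consider the radii $r_j:=\gamma_2\sqrt{t_0}(\sqrt{\gamma_0}/L)^j$, and choose $N$ with $(1-\gamma_1)^N\le1/\Lambda_0$. One of $r_0,\dots,r_N$ must be good. As $(x_0,t_0)$ is arbitrary, $u\le C/t$.

Now (4.1) and (L2) give $|\nabla c|\le C/\sqrt t$. Thus Lemma 4.4 and (L3) apply, with $a=\mathfrak n$, $b=\chi_a\mathfrak n\nabla c$ and $p=\vartheta(\kappa_0-\kappa_\infty u)$. They give the remaining assertions. ∎

## 5 Uniqueness

We measure functions on the cells $P_{x,t}:=(B_{\sqrt t}(x)\cap\Omega)\times(t/2,t)$ by

$$[f]_{x,t}:=\Big(t^{-1-d/2}\int_{P_{x,t}}f^2\Big)^{1/2}.$$

By Fubini's theorem,

$$\int_{t/2}^t\int_\Omega|f_1f_2|\le Ct\int_\Omega[f_1]_{x,t}[f_2]_{x,t}\,dx.\tag{5.1}$$

For $\psi=\psi(x,s)$ we write $\mathcal D\psi:=|\Delta\psi|+|\nabla\psi|/\sqrt s$.

### 5.1 The Dual Problem

**Lemma 5.1.** *Let $a,b,p$ be measurable, with $m_0\le a\le M$, $|b|\le K/\sqrt s$ and $-K/s\le p\le K$. Let $f\in L^2$ be supported in $\overline\Omega\times[t/2,t]$. Then the problem*

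$$-\partial_s\psi=a\Delta\psi+b\cdot\nabla\psi+p\psi+f,\qquad \partial_{\boldsymbol n}\psi=0,\qquad\psi(t)=0\tag{5.2}$$

*has a unique solution that lies in $H^1(s,t;H)\cap L^2(s,t;W)$ for all $s>0$. It is bounded on $\Omega\times(0,t/4)$, and*

$$[\psi]_{\cdot,s}\le Ct\,\mathcal M_t[f]_{\cdot,t}\qquad(0<s\le t).\tag{5.3}$$

*If $p=0$, then also*

$$s[\mathcal D\psi]_{\cdot,s}\le C(s/t)^{\alpha}\,t\,\mathcal M_t[f]_{\cdot,t}\qquad(0<s\le t).\tag{5.4}$$

*The constants $C$ and $\alpha\in(0,1)$ depend only on $\Omega,T,K,m_0,M$.*

*Proof.* Testing by $\psi-\Delta\psi$ gives an a priori estimate in the stated class. It yields uniqueness, existence by the method of continuity, and stability under bounded a.e. convergence of the coefficients. So we may assume that the coefficients are smooth.

By a partition of unity we may also assume that $f$ is supported in one cell $P_{x_0,t}$ and that $t[f]_{x_0,t}=1$. It then suffices to prove (5.3) and (5.4) with $\omega:=\omega_{x_0,t}$ in place of $t\mathcal M_t[f]_{\cdot,t}$.

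**Energy estimate.** Suppose that $\widetilde\psi$ solves the equation with source $\widetilde f$ and vanishes at time $\tau$. Let $\varrho$ be a weight with $|\nabla\varrho|\le C\varrho/\sqrt\tau$. Test by $\varrho(\widetilde\psi/\tau-\Delta\widetilde\psi)$, and use the equation to bound $\partial_s\widetilde\psi$ in the term containing $\nabla\varrho$. Gronwall's lemma gives

$$\int_{\tau/16}^\tau\int_\Omega\varrho\big(|\mathcal D\widetilde\psi|^2+\tau^{-2}\widetilde\psi^2\big)\le C\int_{\tau/16}^\tau\int_\Omega\varrho\widetilde f^2.\tag{5.5}$$

With $\tau=t$ and $\varrho=\omega^4$, this proves (5.3) and (5.4) for $s\ge t/8$. Together with (L4), it also gives $|\psi(t/4)|\le C\omega^2$.

**Barriers.** Let $\varrho$ be a fixed real power of $\omega_{x,\tau}$. By (L1), $\widetilde\varrho:=e^{\tau\Delta}\varrho$ is comparable to $\varrho$, satisfies the Neumann condition, and obeys $\sqrt\tau|\nabla\widetilde\varrho|+\tau|\Delta\widetilde\varrho|\le C\widetilde\varrho$. Hence, for $C'$ large,

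$$\widetilde\varrho\,\exp\big(C'(1-\sqrt{s/\tau})\big)$$

is a supersolution of the homogeneous equation on $(0,\tau)$. The choice $\varrho=\omega^2$ gives

$$|\psi(s)|\le C\omega^2\qquad(s\le t/4).\tag{5.6}$$

This completes the proof of (5.3).

**Decay of oscillations.** Let $p=0$ and $s<\tau\le t/4$. By the maximum principle, $\psi(x,s)=\int\psi(\cdot,\tau)\,d\mathbb P_{x,s}$ for probability measures $\mathbb P_{x,s}$ given by the fundamental solution. The barrier with $\varrho=\omega_{x,\tau}^{-1/4}$ gives

$$\int|x'-x|\,d\mathbb P_{x,s}(x')\le C_2\sqrt\tau.\tag{5.7}$$

Consider a solution $\widetilde\psi$ of the homogeneous equation with values in $[0,1]$. One of $\widetilde\psi$ and $1-\widetilde\psi$ is at least $1/2$ at $(x,\tau/2)$. By Harnack's inequality, the oscillation of $\widetilde\psi(\tau/4)$ on $B_{4C_2\sqrt\tau}(x)\cap\Omega$ is at most $1-\gamma$, for a constant $\gamma>0$. Thus $\mathbb P_{x,\tau/4}$ and $\mathbb P_{x',\tau/4}$ have a common part of mass at least $\gamma$ whenever $\rho:=|x-x'|/\sqrt\tau\le4C_2$.

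Following [5], put $\lambda:=\gamma/(4C_2)$ and

$$O(\tau):=\sup_{x,x'}\frac{|\psi(x,\tau)-\psi(x',\tau)|}{1+\lambda|x-x'|/\sqrt\tau}.$$

Cancelling the common part and using (5.7), we obtain

$$O(\tau/4)\le O(\tau)\,\sup_{\rho\ge0}\frac{1-\gamma1_{\{\rho\le4C_2\}}+\lambda(\rho+2C_2)}{1+2\lambda\rho}.$$

The supremum is smaller than one. Hence $O(\tau)\le C(\tau/t)^{2\alpha}$ for $\tau=4^{-j}t$, $j\ge1$, and some $\alpha\in(0,1)$.

Given $x$ and $s\le t/8$, choose such a $\tau$ in $[2s,8s)$. By (5.7), on $\Omega\times(0,2s)$,

$$|\psi-\psi(x,\tau)|\le C(s/t)^{2\alpha}\omega_{x,s}^{-1/4}.$$

By (5.6), the same quantity is at most $C\omega(x)^2\omega_{x,s}^{-2}$. We multiply the two bounds. Then we apply (5.5), with terminal time $2s$ and $\varrho=\omega_{x,s}^4$, to the product of $\psi-\psi(x,\tau)$ and a cutoff in time. The result is $s[\mathcal D\psi]_{x,s}\le C(s/t)^\alpha\omega(x)$. ∎

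### 5.2 The Tumor and Nutrient Variables

Assume A5, and consider two weak solutions with the same data. Set

$$\phi:=\varphi_1-\varphi_2,\qquad y:=u_1-u_2,\qquad\nu:=n_1-n_2,\qquad z:=c_1-c_2 .$$

In the rest of this section, constants may depend on the two solutions.

**Lemma 5.2.** *For all sufficiently small $t$,*

$$\sup_{s\le t}\|\nu(s)\|+t^{-1/2}\|\phi\|_{L^2(0,t;V)}\le C\int_0^t\|y\|.\tag{5.8}$$

*Proof.* Choose $0\le\varpi\in C_c^\infty(\operatorname{int}D(\beta))$ with $\varpi(\varphi^0)\not\equiv0$. In the singular case this is possible because a function in $V$ with mean in $(0,1)$ cannot take only the values $0$ and $1$.

Put $\rho:=\varpi(\varphi_1)\varpi(\varphi_2)$. For small times, $\rho_\Omega$ is bounded away from zero. Moreover, $|\xi_1-\xi_2|\rho\le C|\phi|$, $\|\rho\|_V\le C$, and

$$\|\partial_t\rho\|_{V^*}\le k:=C\Big(\sum_i\|\partial_t\varphi_i\|_{V^*}\Big)\Big(1+\sum_i\|\varphi_i\|_W\Big)\in L^1(0,T).$$

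Define $\lambda:=\phi_\Omega/\rho_\Omega$ and $w:=\phi-\lambda\rho$, so that $w_\Omega=0$. Integrating (1.1) over $\Omega$ gives $|\lambda'|\le C(\|\phi\|+\|\nu\|+k|\lambda|)$. By the monotonicity of $\beta$ and A1, with $p_1:=12/(6-p_0)<6$,

$$\int_\Omega(\mu_1-\mu_2)w\ge\tfrac12\|\nabla\phi\|^2-C(\|\phi\|_{p_1}^2+\lambda^2).$$

Let $\mathcal N$ be the inverse of the Neumann operator $-\Delta$ on functions of zero mean, and put $Y:=\|\nabla\mathcal Nw\|^2+\lambda^2$. By Ehrling's lemma, $\|\phi\|_{p_1}^2\le\epsilon\|\nabla\phi\|^2+C_\epsilon Y$. Testing the difference of the equations (1.1) by $\mathcal Nw$, we obtain

$$Y'+C^{-1}\|\phi\|_V^2\le C(1+k)Y+C\|\nu\|^2 .$$

Hence $\int_0^t\|\phi\|_V^2\le C\int_0^t\|\nu\|^2$.

Next, test the difference of the equations (1.4) by $\nu$. The function $q$ is bounded, Lipschitz and nondecreasing, and $\int_\Omega|\varphi_i|\nu^2\le C\|\nu\|\|\nu\|_V$. It follows that $\|\nu(t)\|\le C\int_0^t(\|y\|+\|\phi\|)$. For small $t$, the two estimates give (5.8). ∎

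### 5.3 Proof of Theorem 2.4

Let $t_0>0$ be small, and define

$$Z:=|z|+\sqrt t\,|\nabla z|+|\phi|,\qquad \delta:=\sup_{x\in\Omega,\ t\le t_0}[Z]_{x,t}.$$

By Hölder's inequality, $V\subset L^6(\Omega)$ and (5.8),

$$[\phi]_{x,t}\le Ct^{-1/4}\int_0^t\|y\|.\tag{5.9}$$

Since $y\in L^2(Q)$, this and (2.4) show that $\delta<\infty$. We shall prove that $\delta=0$. The constants below do not depend on $t_0$.

**Bounds for the densities.** Put

$$U:=1+u_1+u_2,\qquad U^*_t:=\mathcal M_tU(t),\qquad \overline U_t:=\mathcal M_t(1+u^0).$$

Covering $\Omega$ by balls of radius $\sqrt t$, we see from (2.5) that

$$\eta:=\sup_{t\le t_0}t\|\overline U_t\|_\infty\to0\qquad\text{as }t_0\to0 .$$

By (2.4), $tU\le C\eta$ for $t\le t_0$. So for any given $\epsilon\in(0,1]$, estimate (4.7) applies to $u_1$ and $u_2$ if $t_0$ is small. Together with (L3) and (4.6), it gives, for $s\le t\le t_0$,

$$\sup_{P_{x,t}}U\le CU_t^*(x),\qquad\mathcal M_tU_s^*\le C(t/s)^\epsilon U_t^*,\qquad U_t^*\le C\overline U_t.\tag{5.10}$$

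With $s_j:=2^{-j}t$, we also have

$$\sum_{j\ge0}s_j\,\mathcal M_t\big((U^*_{s_j})^2\big)\le C\overline U_t.\tag{5.11}$$

For $j=0$ this follows from $tU_t^*\le C$. For $j\ge1$ and $s\in[s_j,2s_j]$, (4.7) and Jensen's inequality give $(U^*_{s_j})^2\le C\mathcal M_s(U(s)^2)$. These terms therefore sum to at most $C\int_0^t\mathcal M_t(U(s)^2)\,ds$. This integral is controlled by (4.6), since there $|p|u_i\ge\kappa u_i^2-Cu_i$.

**The equation for $y$.** Let

$$\mathcal K(u,c):=\int_0^u\mathfrak n(s,c)\,ds,\qquad\mathcal P:=\partial_c\mathcal K+\chi_au\,\mathfrak n .$$

The flux in (1.3) equals $\nabla(\mathcal K(u,c))-\mathcal P(u,c)\nabla c$. By A5, $|\partial_u\mathcal P|\le C$ and $|\partial_c\mathcal K|+|\mathcal P|+|\partial_c\mathcal P|\le Cu$. Hence, for $t>0$ and $\psi\in W$,

$$\langle\partial_ty,\psi\rangle=\int_\Omega y\,(a\Delta\psi+b\cdot\nabla\psi+p\psi)+R(\psi),\qquad |R(\psi)|\le C\int_\Omega Z\,(U\mathcal D\psi+U^2|\psi|).$$

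Here $m_0\le a\le M$, $|b|\le C|\nabla c_1|$ and $-CU\le p\le C$. By (2.4), Lemma 5.1 applies to these coefficients. We take $\epsilon:=\alpha/2$ in (5.10).

**Duality estimate.** Fix $x$ and $t\le t_0$. Choose $f$ supported in $P_{x,t}$, with $t[f]_{x,t}=1$ and $\int fy=t^{d/2}[y]_{x,t}$. Let $\Psi$ solve (5.2). Then $[\Psi]_{\cdot,s}\le C\omega_{x,t}$ by (5.3).

We claim that $\int_\Omega y(s)\Psi(s)\to0$ as $s\to0$. The function $\Psi$ is bounded for $s\le t/4$, while $b\in L^4(Q)$ and $p\in L^2(Q)$. Testing (5.2) by $-\Delta\Psi$ and using (2.1), we see that $\Psi(s)$ is bounded in $V$, hence precompact in measure. On the other hand, $y(s)$ is equi-integrable by (2.4), and it tends to zero weakly in $L^1(\Omega)$ by (2.3). The claim follows.

Consequently,

$$t^{d/2}[y]_{x,t}\le C\int_0^t\!\!\int_\Omega Z\,(U\mathcal D\Psi+U^2|\Psi|).$$

By (5.1), (5.10) and (5.11), the term containing $U^2$ is at most $C\delta t^{d/2}\overline U_t(x)$.

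For the other term, write $\Psi=\sum_{j\ge0}\psi_j$. Here $\psi_j$ solves (5.2) with zero potential and with source $f_j:=(f+p\Psi)1_{(s_{j+1},s_j)}$. By (5.1), (5.4), the symmetry of $\mathcal M_{s_j}$, and (5.10),

$$\int_0^t\!\!\int_\Omega ZU\mathcal D\psi_j\le C\delta\sum_{i\ge j}2^{-\alpha(i-j)}s_j\int_\Omega[f_j]_{\cdot,s_j}\,\mathcal M_{s_j}U^*_{s_i}\le C\delta\, s_j\int_\Omega[f_j]_{\cdot,s_j}U^*_{s_j}.$$

Moreover, $[f_j]_{\cdot,s_j}\le C(U^*_{s_j}+t^{-1}1_{\{j=0\}})\,\omega_{x,t}$. Summing over $j$ with (5.10) and (5.11), we arrive at

$$[y]_{x,t}\le C\delta\,\overline U_t(x)\qquad(x\in\Omega,\ t\le t_0).\tag{5.12}$$

**Closing the estimate.** From (5.12) we get $\int_{s/2}^s\|y\|^2\le C\delta^2s\|\overline U_s\|_\infty\|\overline U_s\|_1\le C\delta^2$. Thus $\int_0^t\|y\|\le C\delta\sqrt t$, and (5.8)–(5.9) give

$$\|\nu(t)\|\le C\delta\sqrt t,\qquad\|\phi\|_{L^2(0,t;V)}\le C\delta t,\qquad[\phi]_{x,t}\le C\delta t^{1/4}.\tag{5.13}$$

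The function $z$ vanishes initially and solves

$$\partial_tz-\Delta z+\widetilde pz=(\chi_a-c_2)y+\widetilde g,\qquad \widetilde p\ge0,\qquad|\widetilde g|\le C(|\nu|+t^{-1/4}|\phi|).$$

Fix $(x,t)$ and split $z=z^{(1)}+z^{(2)}+z^{(3)}$ according to three parts of the source.

- Let $z^{(1)}$ have source $\widetilde g$. By (5.13), $\int_0^t\|\widetilde g\|\le C\delta t^{5/4}$. Testing by $z^{(1)}$ shows that its contribution to $[Z]_{x,t}$ is at most $C\delta t^{5/4-d/4}\le C\delta\sqrt t$.
- Let $z^{(2)}$ have source $(\chi_a-c_2)y1_{(0,t/4)}$. On $(3t/8,t)$, (L1) and (5.12) give $|z^{(2)}|\le C\int_0^{t/4}\mathcal M_t|y|\le C\delta t\overline U_t\le C\delta\eta$. By Caccioppoli's inequality, its contribution is at most $C\delta\eta$.
- Let $z^{(3)}$ have source $(\chi_a-c_2)y1_{(t/4,t)}$. Testing by $z^{(3)}\omega_{x,t}$ and using (5.12), we find that its contribution is also at most $C\delta\eta$.

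Altogether, $\delta\le C(\eta+t_0^{1/4})\delta$. So $\delta=0$ for small $t_0$, and then $y=\nu=0$ on $(0,t_0)$ by (5.12) and (5.13).

At any positive time the density is bounded, so (2.5) holds there. In the singular case, $0<\varphi_\Omega<1$ persists by (2.2). We can therefore restart the argument at the last time of coincidence, and $(\varphi,u,n,c)$ is unique on $[0,T]$.

Finally, (1.1) shows that $\mu_1-\mu_2=\xi_1-\xi_2$ is constant in space. It vanishes on the set of positive measure where $\varphi\in\operatorname{int}D(\beta)$, so $\mu_1=\mu_2$. The last two assertions of the theorem follow from the absolute continuity of the integral and Hölder's inequality. ∎

## 6 Sharpness of the Uniqueness Criterion

We prove Theorem 2.5. In the first solution the cells spread freely, and $c$ stays below a threshold. In the second they are slowed down in an expanding core, and the mass retained there keeps $c$ above the threshold.

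**Self-similar profiles.** Let $\mathcal Lf:=f''-2f'/y$. For $\delta\ge0$ put

$$k_\delta(y):=e^{-y^2/4}\Big(\int_0^ye^{s^2/4}ds-\delta\Big),\qquad f_\delta:=y-k_\delta,\qquad k^*(y):=\frac{2y}{2+y^2}.$$

Then $k_\delta'=1-yk_\delta/2$, $(k^*)'\le1-yk^*/2$, $k_\delta(\infty)=0$, and

$$\mathcal Lf_\delta=\tfrac12(f_\delta-yf_\delta')=\tfrac14(2+y^2)(k^*-k_\delta).\tag{6.1}$$

For a function $f$ with $f-y$ bounded, define

$$\Pi[f](y):=-\log y+\int_y^\infty\frac{f(s)-s}{s^2}\,ds,\qquad\text{so that}\quad\Pi[f]'=-f/y^2 .$$

Take $\delta=R^3/6$ with $R$ small. Since $k_0=y-y^3/6+O(y^5)$, we have

$$f_\delta(R)=\tfrac13R^3+O(R^5),\qquad f_\delta'(R)=\tfrac12R^2+O(R^4),\qquad k_\delta(R)>k^*(R).$$

By comparison, $k_\delta\ge k^*$ on $[R,\infty)$, so $\mathcal Lf_\delta\le0$ there. Furthermore,

$$3\gamma:=\Pi[f_\delta](R)-\Pi[f_0](0)=\delta\int_R^\infty\frac{e^{-s^2/4}}{s^2}ds-\int_0^R\frac{f_0}{s^2}ds=\frac{R^2}{12}+O(R^3).\tag{6.2}$$

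We fix $R$ so small that these facts hold and $\gamma>0$.

Let $\underline f$ equal $f_\delta$ on $[R,\infty)$, and continue it by its tangent line on $[0,R]$. This line vanishes at $y_0=R/3+O(R^3)>0$. Put $\iota:=y_0^2/4<1$. Then

$$\tfrac12(\underline f-y\underline f')\le A\,\mathcal L\underline f\quad\text{ if } y>R \text{ and } A\in[\iota,1],\ \text{ or if } y_0<y<R\text{ and } A=\iota.\tag{6.3}$$

The first case follows from (6.1). In the second, the inequality reads $-y_0/2\le-2\iota/y$.

**The mobility and two auxiliary solutions.** Let $S_t$ be the heat semigroup of $\mathbb R^3$, and define $\ell(|x|):=(S_1\log|\cdot|)(x)$. The function $\ell$ is continuous, and $\ell(s)\le\frac12\log(s^2+6)$ by Jensen's inequality.

Fix a smooth nonincreasing function $N$ with $N=1$ on $(-\infty,\gamma]$ and $N=\iota$ on $[2\gamma,\infty)$. For small $D$ and $\varepsilon$, set

$$\mathfrak n(c):=D\,N\Big(\frac c{\chi_a\varepsilon}-\Lambda_D\Big),\qquad\Lambda_D:=\tfrac12\log\tfrac1D+\ell(0)+\Pi[f_0](0),\qquad t_0:=\varepsilon^3 .$$

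By Theorem 2.2 and Remark 3.1, there are radial weak solutions with the given data for each of the following two mobilities:

- **(I)** $D$ for $t\le t_0$, and $\mathfrak n(c)$ afterwards;
- **(II)** $\iota D$ on $\{t\le t_0,\ |x|<R\sqrt{Dt}\}$, and $\mathfrak n(c)$ elsewhere.

We show that in both cases the mobility equals $\mathfrak n(c)$ everywhere.

Below, $t\le t_0$, $\tau:=Dt$, $r:=|x|$ and $y:=r/\sqrt\tau$. We write the mobility as $DA$, with $A\in[\iota,1]$, and put $U:=u/\varepsilon$ and $Z:=c/(\chi_a\varepsilon)$. Constants $C$ are independent of $D$ and $\varepsilon$, while $C_D$ may depend on $D$. The symbol $o(1)$ refers to $\varepsilon\to0$ with $D$ fixed, uniformly in $(x,t)$.

By (3.1) and Theorem 2.3, $U\le C_D/(r^2+t)$. Duhamel's formula, (4.1), (L1) and (L2) then give

$$c+\sqrt t\,|\nabla c|\le C_D\varepsilon .$$

For small $\varepsilon$, the equation for $U$ in the time variable $\tau$ therefore satisfies the hypotheses of Lemma 4.4, with $K=1$, $T'=Dt_0$ and diffusion coefficient in $[\iota,1]$. That lemma and (L3) yield

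$$U\le\frac C{Dt},\qquad|U(x,t)-U(x,t-\sigma)|\le\frac C{Dt}\Big(\frac\sigma t\Big)^\alpha\quad(0\le\sigma\le t/16),\tag{6.4}$$

with $\alpha\in(0,1)$ independent of $D$.

**The mass function.** Let $X(r,\tau):=\int_0^rU s^2ds$. It is continuous on $[0,1]\times[0,Dt_0]$ and lies locally in $W^{2,1}_2$. Moreover, $X(r,0)=r$ and $X(0,\tau)=0$. Integrating (1.3) over balls gives

$$\partial_\tau X=A\Big(\partial_r^2X-\frac2r\partial_rX\Big)+e,\qquad e:=-\chi_aAr^2U\partial_rc+\frac1D\int_0^r\vartheta(\kappa_0U-\kappa_\infty\varepsilon U^2)s^2ds .$$

The bounds above give $|e|\le C_D(1+\varepsilon/\sqrt t)=o(1)/\sqrt\tau$. In the same way, $X(1,\tau)=1+o(1)\sqrt\tau$.

Write $X=\sqrt\tau f(y,\tau)$. We use the maximum principle for strong solutions [13, Theorem 7.1], which in one space dimension holds in $W^{2,1}_2$. For a suitable constant $\lambda=o(1)$, we compare $X$ with $\sqrt\tau(f_0\pm\lambda)$ in case (I), and with $\sqrt\tau(\underline f-\lambda)$ and $r+\lambda\sqrt\tau$ in case (II). By (6.1) and (6.3), we obtain

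$$|f-f_0|\le o(1)\ \text{ in case (I)},\qquad\underline f-o(1)\le f\le y+o(1)\ \text{ in case (II)}.\tag{6.5}$$

The comparison is applied on sets where an inequality fails by a fixed positive amount. Such sets stay away from $r=0$, $r=1$ and $\tau=0$. For the lower bound in case (II) they also lie in $\{y>y_0\}$, because $X\ge0$.

Extend $U$ by $r^{-2}$ outside $\Omega$. Since $k_0$ and $k_\delta$ vanish at infinity, (6.5) then holds for all $y>0$. In particular,

$$|X-r|\le C\sqrt{Dt}\qquad(r>0).\tag{6.6}$$

**The signal.** The function $Z$ vanishes initially and solves

$$\partial_tZ-\Delta Z=U-\varepsilon UZ+g/(\chi_a\varepsilon).$$

In Duhamel's formula the last two terms contribute $o(1)$, since $Z\le C_D$ and $t_0^{3/4}\le\varepsilon^2$.

The Neumann and whole-space heat potentials of $U$ are both at most $C_Dt$ for $r\ge1/2$. Their difference is bounded and caloric in $\Omega$, with zero initial value. By the maximum principle,

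$$Z(t)=\int_0^tS_\sigma U(t-\sigma)\,d\sigma+o(1)\quad\text{in }\Omega.$$

We now replace $U(t-\sigma)$ by $U(t)$. Let $L:=D^{-\alpha/4}$. By (6.4), the error from $\sigma\le LDt$ is at most $CL(LD)^\alpha\le CD^{\alpha/2}$.

For larger $\sigma$, (6.6) shows that $U(t-\sigma)-U(t)$ is the divergence of a field bounded by $C\sqrt{Dt}/r^2$. Hence

$$|S_\sigma(U(t-\sigma)-U(t))|\le C\sqrt{Dt}\,\sigma^{-3/2},$$

and the error from $\sigma\ge LDt$ is at most $CL^{-1/2}$.

The function $P(x):=\Pi[f(\cdot,\tau)](y)$ satisfies $-\Delta P=U(t)$. Thus $\int_0^tS_\sigma U(t)\,d\sigma=P-S_tP$. By (6.6), $|P+\log y|\le C/y$, and therefore

$$-S_tP=\tfrac12\log\tfrac1D+\ell(\sqrt D\,y)+O(\sqrt D).$$

Collecting these estimates, we obtain

$$Z-\Lambda_D=\Pi[f](y)-\Pi[f_0](0)+\ell(\sqrt D\,y)-\ell(0)+O(D^{\alpha/8})+o(1).\tag{6.7}$$

**Conclusion.** We choose first $D$ and then $\varepsilon$ small.

In case (II), for $y\le R$, (6.5) gives

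$$\Pi[f](y)\ge\Pi[f](R)\ge\Pi[f_\delta](R)-o(1).$$

By (6.2) and (6.7), $Z-\Lambda_D\ge2\gamma$ in the core. Hence $\mathfrak n(c)=\iota D$ there.

In case (I), (6.4) and (6.5) give $|f-f_0|\le\min\{o(1),Cy^3\}$. So $\Pi[f]=\Pi[f_0]+o(1)$ uniformly in $y$. For $y\le D^{-1/4}$ we use $\Pi[f_0](y)\le\Pi[f_0](0)$ and the continuity of $\ell$. For $y\ge D^{-1/4}$ we use $\Pi[f_0](y)\le-\log y$, which gives

$$\Pi[f_0](y)+\ell(\sqrt D\,y)\le\tfrac12\log(D+6\sqrt D)\to-\infty\quad\text{as }D\to0 .$$

By (6.7), $Z-\Lambda_D\le\gamma$ in $\Omega\times(0,t_0)$. Hence $\mathfrak n(c)=D$ there.

Both auxiliary solutions are therefore weak solutions of (1.1)–(1.6) on $(0,T)$, with the same mobility $\mathfrak n$ and the same data. Their components $c$ differ by at least $\gamma\chi_a\varepsilon$ in the core. Finally, in case (I) we have $f(1,\tau)\ge f_0(1)/2>0$, so $\|u(t)\|_\infty\ge\varepsilon f_0(1)/(Dt)$ for $t\le t_0$. ∎
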